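\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{REM universality by dilution at all exponential densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous, Gayrard and Kuptsov conjectured that the extreme energy levels of a random Hamiltonian on $\{-1,1\}^N$ become Poissonian on a sparse random set of $2^M$ configurations. They proved this for mixed $p$-spin models when $M=o(N)$, or $M=o(\sqrt N)$ in the presence of a linear term. We prove it whenever $\limsup M/N<1$, including the range governed by the low temperature phase, with a centering that depends on the disorder. The Gibbs weights on the random set have a Poisson--Dirichlet limit in the same range. Both results extend to non-Gaussian couplings. We also find the exact density up to which the original deterministic normalization works, which answers the question left open for $p\ge3$.
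\end{abstract}

\maketitle

\section{Introduction}

The local REM conjecture of H. Bauke and S. Mertens \cite{BM} predicts that the energy levels of a disordered system, seen through a very small window, behave like those of the Random Energy Model (REM). It was proved for number partitioning by C. Borgs, J. Chayes, S. Mertens and C. Nair \cite{BCMN}, and for spin glasses by A. Bovier and I. Kurkova \cite{BK}. G. Ben Arous, V. Gayrard and A. Kuptsov \cite{BGK} proposed a second form of universality, \emph{by dilution}, in which one keeps a random subset of the configurations and looks at its extreme levels. Both forms are surveyed in \cite{BKu}.

The theorem of \cite{BGK} concerns subsets of subexponential size. Recently F. Concetti and S. Franchini \cite{CF1,CF2} reached subsets of exponential size for Hamiltonians that are linear in the spins, by letting the centering depend on the disorder. Their proof rests on the sharp large deviation estimates of \cite{BoM} for sums of independent variables, and so does not apply when the spins interact. Here we treat interacting models, the Sherrington--Kirkpatrick (SK) and $p$-spin models among them, at every exponential density.

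We now fix the setting. On $S_N=\{-1,1\}^N$ let
\begin{equation}\label{ham}
H_N=\sum_{p\ge1}\gamma_pH_{N,p},\qquad
H_{N,p}(\sigma)=\frac1{N^{(p-1)/2}}\sum_{1\le i_1,\dots,i_p\le N}g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\end{equation}
where the couplings $g$ are independent standard Gaussians under $\PP$. With $R(\sigma,\tau)=\frac1N\sum_i\sigma_i\tau_i$,
\begin{equation}
\E H_N(\sigma)H_N(\tau)=N\nu(R(\sigma,\tau)),\qquad \nu(r)=\sum_{p\ge1}\gamma_p^2r^p .
\end{equation}
We assume $\nu(1)=1$ and, as is customary, $\sum_p2^p\gamma_p^2<\infty$. The Hamiltonian of \cite{BGK} is $H_N/\sqrt N$. The \emph{random cloud} $X\subset S_N$ is independent of the couplings. Under its law $\mathrm P$, each configuration belongs to $X$ independently with probability $p_N=2^{M-N}$. As in \cite{BGK}, we always assume $\log N=o(2^M)$.

Put $a_N=\sqrt{2M\log2-\log M-\log2}$, $b_N=M^{-1/2}$ and
\begin{equation}\label{old}
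\cP^0_N=\sum_{\sigma\in X}\delta_{(N^{-1/2}H_N(\sigma)-a_N)/b_N},\qquad
\mu(dt)=\frac1{\sqrt\pi}e^{-t\sqrt{2\log2}}\,dt .
\end{equation}
The main theorem of \cite{BGK} says that, $\mathrm P$-almost surely, the law of $\cP_N^0$ converges to that of a Poisson process of intensity $\mu$, provided that $M=o(\sqrt N)$, or that $M=o(N)$ and $\nu'(0)=0$. It is also shown there that these conditions cannot be relaxed for $\nu(r)=r$ and $\nu(r)=r^2$.

We will see that this breakdown is a failure of the normalization only. Let
\begin{equation}
Z_N(\beta)=\sum_{\sigma\in S_N}e^{\beta H_N(\sigma)},\quad
F(\beta)=\lim_{N\to\infty}\frac1N\E\log Z_N(\beta),\quad
s(\beta)=F(\beta)-\beta F'(\beta).
\end{equation}
The free energy $F$ is given by the Parisi formula and is differentiable, and $s$ is the entropy. We show in Section \ref{s:main} that for every $\alpha\in(0,1)$ the equation
\begin{equation}\label{betaalpha}
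s(\beta)=(1-\alpha)\log2
\end{equation}
has a unique solution $\beta(\alpha)>0$, and that $\beta(\alpha)\sim\sqrt{2\alpha\log2}$ as $\alpha\to0$. Set $\beta_N=\beta(M/N)$. Let $E_N$ be the $\lceil2^{N-M}\rceil$-th largest of the $2^N$ values of $H_N$, counted with multiplicity. Thus $E_N$ depends on the couplings, but not on the cloud. Define
\begin{equation}
\cN_N(E)=\#\{\sigma\in S_N:H_N(\sigma)\ge E\},\qquad
\cP_N=\sum_{\sigma\in X}\delta_{\beta_N(H_N(\sigma)-E_N)} .
\end{equation}
Point processes are considered on $(-\infty,\infty]$ with the vague topology, so their convergence includes that of the largest points.

\begin{thm}[Universality at all densities]\label{t:main}
Assume that $\limsup M/N<1$.

(i) For every $t\in\R$, in $\PP$-probability,
\[
2^{M-N}\cN_N(E_N+t/\beta_N)\to e^{-t}\qquad\text{and}\qquad \frac{E_N}{NF'(\beta_N)}\to1 .
\]

(ii) $\mathrm P$-almost surely, the law of $\cP_N$ under $\PP$ converges weakly to that of a Poisson point process with intensity $e^{-t}dt$.
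\end{thm}

\begin{rem}
Some upper bound on $M$ is needed. If $\nu$ is even then $H_N(\sigma)=H_N(-\sigma)$, and this produces double points when $N-M$ is bounded. We do not treat the remaining window $M=N-o(N)$.
\end{rem}

The centering cancels in the Gibbs weights. The following statement therefore extends the corollary of \cite{BGK} to the whole range, with no random normalization.

\begin{cor}[Convergence to Poisson--Dirichlet]\label{c:pd}
Assume that $\limsup M/N<1$ and let $m\in(0,1)$. Then $\mathrm P$-almost surely the law of the decreasing rearrangement of the weights
\[
\frac{e^{\beta_NH_N(\sigma)/m}}{\sum_{\tau\in X}e^{\beta_NH_N(\tau)/m}},\qquad\sigma\in X,
\]
converges to the Poisson--Dirichlet distribution with parameter $m$.
\end{cor}

Our second theorem determines how far the normalization \eqref{old} can be used. Let
\begin{equation}
\beta_c=\sup\Bigl\{\beta\ge0:F(\beta)=\log2+\frac{\beta^2}2\Bigr\},\qquad \alpha_c=\frac{\beta_c^2}{2\log2}.
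\end{equation}
If $\nu'(0)\ne0$ then $\alpha_c=0$. If $\nu'(0)=0$ then $\alpha_c\ge\frac1{4\log2}$, with equality for the SK model (see Section \ref{s:thr}).

\begin{thm}[Threshold for the deterministic normalization]\label{t:thr}
Assume that $M/N\to\alpha\in(0,1)$. The following holds $\mathrm P$-almost surely.

(i) If $\alpha<\alpha_c$, the law of $\cP^0_N$ converges to that of a Poisson process with random intensity $W\mu$. Here $\log W$ is Gaussian with mean $-v/2$ and variance
\[
v=-\tfrac12\log\bigl(1-2\alpha\,\nu''(0)\log2\bigr).
\]
In particular, if $\nu''(0)=0$ the limit is the Poisson process of intensity $\mu$.

(ii) If $\alpha>\alpha_c$, then $\cP_N^0$ converges in law to the empty process.
\end{thm}

For $\nu'(0)=\nu''(0)=0$ and $M$ proportional to $N$, Poisson convergence was left open in \cite{BGK}, where three moments are matched for $\alpha<\frac1{8\log2}$. Theorem \ref{t:thr} answers this question for every $\alpha\ne\alpha_c$. For the SK model it shows that the breakdown found in \cite{BGK} is a Gaussian shift of the whole process. When $\alpha>\alpha_c$ we have $\beta(\alpha)>\beta_c$, so in that range Theorem \ref{t:main} is a statement about the low temperature phase.

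Given the couplings, $\cP_N$ is close to a Poisson process directed by the density of states; this is also the starting point of \cite{CF1}. The difficulty is to show that the density of states is exponential on the scale $1/\beta_N$, at energies where no moment method applies. We deduce this from the fact that a spin flip is an involution of $S_N$. The resulting identities force an exponential profile, and its rate is identified by S. Chatterjee's concentration argument for exchangeable pairs \cite{Cha}. For $\beta_N\to0$ the computation is close to Stein's method for the exponential law \cite{CFR}. Deriving an exponential intensity from an invariance property is a familiar idea in the study of extremes; see for instance \cite{SZ}.

Section \ref{s:flip} contains a deterministic theorem on the density of states and verifies its hypotheses for \eqref{ham}. Theorem \ref{t:main} and its corollary are proved in Section \ref{s:main}, and Theorem \ref{t:thr} in Section \ref{s:thr}. Section \ref{s:ng} deals with non-Gaussian couplings.

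\section{Spin-flip estimates}\label{s:flip}

Until Lemma \ref{l:hyp}, $H_N:S_N\to\R$ is an arbitrary deterministic sequence of functions, and $N$ may run along a subsequence. We write $G_\beta(\sigma)=e^{\beta H_N(\sigma)}/Z_N(\beta)$ for the Gibbs measure and $\langle\cdot\rangle_\beta$ for averages under its powers. Let $\sigma^{(i)}$ be $\sigma$ with the $i$-th spin flipped, and put
\[
\Delta_i(\sigma)=H_N(\sigma^{(i)})-H_N(\sigma),\qquad \pi_\sigma=\frac1N\sum_{i=1}^N\delta_{\Delta_i(\sigma)} .
\]
Let $D(\sigma)$ be the matrix with zero diagonal and entries $D_{ij}(\sigma)=\Delta_i(\sigma^{(j)})-\Delta_i(\sigma)$ for $i\ne j$. We write $\pi(\psi)=\int\psi(y)\,\pi(dy)$, and we make two assumptions.

\begin{itemize}
\item[(H1)] There is $L$ such that $\pi_\sigma(y^2)\le L$ and $\|D(\sigma)\|_{\rm op}\le L$ for all large $N$ and all $\sigma\in S_N$.
\item[(H2)] For every choice of $\sigma_N\in S_N$, all weak limit points of $\pi_{\sigma_N}$ are atomless.
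\end{itemize}

Under these assumptions, the density of states is locally exponential at any level where the exponential Chebyshev bound is sharp to leading order.

\begin{thm}\label{t:det}
Assume (H1) and (H2). Let $\beta_N>0$ be a bounded sequence with $N\beta_N^2\to\infty$, and let $\ell_N\in\R$ satisfy
\begin{equation}\label{sharp}
Z_N(\beta_N)\,e^{-\beta_N\ell_N}\le e^{o(N\beta_N^2)}\,\cN_N(\ell_N).
\end{equation}

(i) For every $t\in\R$, $\ \cN_N(\ell_N+t/\beta_N)/\cN_N(\ell_N)\to e^{-t}$.

(ii) For every $\lambda>1$ and all large $N$, $\ \cN_N(\ell_N-t/\beta_N)\le e^{\lambda(1+t)}\cN_N(\ell_N)$ for all $t\ge0$.
\end{thm}

The proof uses two lemmas. The first says that $\pi_\sigma$ barely changes under a typical flip.

\begin{lem}\label{l:slow}
Assume (H1). For $\psi\in C_c^2(\R)$ there is $C$, depending only on $L$ and the $C^2$ norm of $\psi$, such that for all $\sigma$
\[
\sum_{j=1}^N\bigl|\pi_{\sigma^{(j)}}(\psi)-\pi_\sigma(\psi)\bigr|\le C .
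\]
\end{lem}

\begin{proof}
Since $\Delta_j(\sigma^{(j)})=-\Delta_j(\sigma)$, Taylor's formula gives
\[
N\bigl|\pi_{\sigma^{(j)}}(\psi)-\pi_\sigma(\psi)\bigr|\le2\|\psi\|_\infty+\Bigl|\sum_i\psi'(\Delta_i)D_{ij}\Bigr|+\frac12\|\psi''\|_\infty\sum_iD_{ij}^2 .
\]
Sum over $j$. By the Cauchy--Schwarz inequality and (H1), the middle terms contribute at most $NL\|\psi'\|_\infty$. Moreover $\sum_{i,j}D_{ij}^2\le NL^2$.
\end{proof}

The second lemma is a detailed balance relation which fails only on a set of exponentially small Gibbs measure. Its proof follows that of \cite[Theorem 1.5]{Cha}.

\begin{lem}\label{l:bal}
Assume (H1). Let $\phi\in C_c^2(\R)$ be odd and let $\beta_0>0$. There is $c>0$ such that for $0\le\beta\le\beta_0$ and $x>0$,
\[
G_\beta\bigl(|\pi_\sigma(e^{\beta y/2}\phi)|>x\bigr)\le2e^{-cNx^2}.
\]
\end{lem}

\begin{proof}
Put $\psi(y)=e^{\beta y/2}\phi(y)$, $b(\sigma)=\pi_\sigma(\psi)$ and $m(\theta)=\langle e^{\theta b}\rangle_\beta$. The quantity
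\[
G_\beta(\sigma)\psi(\Delta_i(\sigma))=\sqrt{G_\beta(\sigma)G_\beta(\sigma^{(i)})}\,\phi(\Delta_i(\sigma))
\]
changes sign under $\sigma\mapsto\sigma^{(i)}$. Hence
\[
m'(\theta)=\frac1{2N}\sum_{\sigma,i}G_\beta(\sigma)\psi(\Delta_i(\sigma))\bigl(e^{\theta b(\sigma)}-e^{\theta b(\sigma^{(i)})}\bigr).
\]
Using $|e^x-e^y|\le\frac12|x-y|(e^x+e^y)$, the same symmetry, and Lemma \ref{l:slow}, we get
\[
|m'(\theta)|\le\frac{|\theta|}{2N}\sum_{\sigma,i}G_\beta(\sigma)|\psi(\Delta_i(\sigma))|\,|b(\sigma)-b(\sigma^{(i)})|\,e^{\theta b(\sigma)}\le\frac{C|\theta|}Nm(\theta).
\]
Thus $m(\theta)\le e^{C\theta^2/2N}$, and Chebyshev's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
To prove (i) we may pass to a subsequence and assume that $\beta_N\to\beta\ge0$. Write $n_N=\cN_N(\ell_N)$ and $Y(\sigma)=\beta_N(H_N(\sigma)-\ell_N)$. For odd $\phi\in C_c^2$ write $b_\phi(\sigma)=\pi_\sigma(e^{\beta_Ny/2}\phi)$. Lemma \ref{l:bal} gives $\langle b_\phi^2\rangle_{\beta_N}\le C/N$. So by \eqref{sharp} and the Cauchy--Schwarz inequality, for every $\eps>0$,
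\begin{equation}\label{bad}
\frac1{n_N}\sum_{\sigma:\,|b_\phi(\sigma)|>\eps\beta_N}\frac{|b_\phi(\sigma)|}{\beta_N}\,e^{Y(\sigma)}
\le e^{o(N\beta_N^2)}\frac{C}{\sqrt{N\beta_N^2}}\,e^{-c\eps^2N\beta_N^2/2}\to0 .
\end{equation}

\medskip\noindent 1. \textbf{The case $\beta=0$.}
Fix an odd $\phi\in C_c^2$ with $y\phi(y)\ge0$ everywhere and $y\phi(y)>0$ for $0<|y|\le2\sqrt L$. Put $w(\sigma)=\pi_\sigma(y\phi)$. There is $w_0>0$ such that $w\ge w_0$ on $S_N$ for all large $N$. Otherwise, by (H1), some limit point in (H2) would have mass at least $3/4$ at the origin.

Let $h(x)=1/(1+e^{2-2x})$. Then $h(x)\le e^x$ and $h(x+z)\le e^{2|z|}h(x)$. Let $f\in C^2(\R)$ satisfy $|f|+|f'|+|f''|\le Ch$. By antisymmetry under $\sigma\mapsto\sigma^{(i)}$,
\[
\sum_\sigma\frac1N\sum_i\phi(\Delta_i(\sigma))\Bigl[\frac{f(Y(\sigma))}{w(\sigma)}+\frac{f(Y(\sigma)+\beta_N\Delta_i(\sigma))}{w(\sigma^{(i)})}\Bigr]=0 .
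\]
By Lemma \ref{l:slow}, replacing $w(\sigma^{(i)})$ by $w(\sigma)$ changes the term indexed by $\sigma$ by $O(h(Y(\sigma))/N)$. Now expand $f$ to first order, and use
\[
\pi_\sigma(\phi)=b_\phi(\sigma)-\tfrac12\beta_Nw(\sigma)+O(\beta_N^2).
\]
After division by $\beta_N$ we obtain
\[
\Bigl|\sum_\sigma(f'-f)(Y(\sigma))\Bigr|\le C\sum_\sigma\Bigl(\beta_N+\frac1{N\beta_N}+\frac{|b_\phi(\sigma)|}{\beta_N}\Bigr)h(Y(\sigma)).
\]
Let $\rho_N=n_N^{-1}\sum_\sigma\delta_{Y(\sigma)}$. Since $N\beta_N\to\infty$ and $\eps$ is arbitrary in \eqref{bad}, it follows that
\begin{equation}\label{stein}
\rho_N(f'-f)=o\bigl(1+\rho_N(h)\bigr).
\end{equation}

Take first $f=h$. We have $h'-h=h-2h^2\ge\frac12h-2\cdot\one_{[0,\infty)}$, because $h<1/4$ on $(-\infty,0)$. As $\rho_N([0,\infty))=1$, \eqref{stein} shows that $\rho_N(h)$ is bounded. Hence $(\rho_N)$ is vaguely relatively compact on $(-\infty,\infty]$.

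Let $\rho$ be a limit point. By \eqref{stein}, $\rho(f'-f)=0$ for every smooth $f$ that vanishes near $-\infty$ and is constant near $+\infty$. Compactly supported $f$ show that $\rho=Ke^{-x}dx$ on $\R$ for some $K$. A function equal to $1$ near $+\infty$ then shows that $\rho(\{\infty\})=0$. Finally $\rho_N([0,\infty])=1$ gives $K=1$. This proves (i) when $\beta=0$.

\medskip\noindent 2. \textbf{The case $\beta>0$.}
Let $\cK$ be the space of probability measures on $\R$ with $\pi(y^2)\le L$. It is compact and metrizable in the weak topology. Let $\cK_*$ be the closed subset of those $\pi$ which are limit points as in (H2) and for which $e^{\beta y/2}\pi(dy)$ is symmetric. On $(-\infty,\infty]\times\cK$ define
\[
\rho_N=\frac1{n_N}\sum_\sigma\delta_{(H_N(\sigma)-\ell_N,\ \pi_\sigma)},\qquad u_N(x)=\rho_N([x,\infty]\times\cK).
\]

(1) \emph{Compactness.} We claim that for every open set $U\supset\cK_*$ and every $x\in\R$,
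\begin{equation}\label{supp}
\rho_N([x,\infty]\times U^c)\to0 .
\end{equation}
Indeed, every point outside $\cK_*$ has a neighborhood of one of two kinds. Either it contains no $\pi_\sigma$ for large $N$, or on it $|\pi(e^{\beta y/2}\phi)|>2\eps\beta$ for some odd $\phi\in C^2_c$ and some $\eps>0$. Neighborhoods of the second kind are negligible by \eqref{bad}, and finitely many neighborhoods cover $U^c$.

Every $\pi\in\cK_*$ charges $(0,\infty)$. By compactness there is $c>0$ such that the open set $U=\{\pi:\pi((c,\infty))>c\}$ contains $\cK_*$. If $H_N(\sigma)\ge\ell_N+x$ and $\pi_\sigma\in U$, then $\sigma$ has at least $cN$ neighbors of energy at least $\ell_N+x+c$. Each configuration has $N$ neighbors, so \eqref{supp} yields
\[
u_N(x)\le c^{-1}u_N(x+c)+o(1).
\]
Since $u_N(0)=1$, the sequence $u_N(x)$ is bounded for every $x$. Along a subsequence $\rho_N$ therefore converges vaguely to a measure $\rho$, which by \eqref{supp} is carried by $(-\infty,\infty]\times\cK_*$.

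(2) \emph{The flip identity.} Let $f\in C_c((-\infty,\infty])$ and $\chi\in C_c(\R)$. Let $Q(\pi)$ be a polynomial in finitely many $\pi(\psi)$ with $\psi\in C_c^2$. The change of variable $\sigma\mapsto\sigma^{(i)}$ gives
\[
\sum_{\sigma,i}Q(\pi_\sigma)f(H_N(\sigma)-\ell_N)\chi(\Delta_i)=\sum_{\sigma,i}Q(\pi_{\sigma^{(i)}})f(H_N(\sigma)-\ell_N+\Delta_i)\chi(-\Delta_i),
\]
where $\Delta_i=\Delta_i(\sigma)$. Divide by $Nn_N$. By Lemma \ref{l:slow} and step (1), replacing $Q(\pi_{\sigma^{(i)}})$ by $Q(\pi_\sigma)$ costs $O(1/N)$. In the limit,
\begin{equation}\label{flip}
\int Q(\pi)f(x)\pi(\chi)\,d\rho=\int Q(\pi)\Bigl(\int f(x+y)\chi(-y)\,\pi(dy)\Bigr)d\rho .
\end{equation}
By the Stone--Weierstrass theorem this holds for all $Q\in C(\cK)$.

(3) \emph{Solving the identity.} Disintegrate $\rho=\int\rho_\pi\otimes\delta_\pi\,\zeta(d\pi)$, where $\zeta$ is a finite measure on $\cK_*$ and each $\rho_\pi$ is a Radon measure on $(-\infty,\infty]$. For $\pi\in\cK_*$, the image of $\pi$ under $y\mapsto-y$ is $e^{\beta y}\pi(dy)$. Applying \eqref{flip} to countable dense families of functions, we find that for $\zeta$-almost every $\pi$, and all $f$ and $\chi$,
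\[
\rho_\pi(f)\int\chi\,d\pi=\int\chi(y)\,e^{\beta y}\rho_\pi(f(\cdot-y))\,\pi(dy).
\]
By continuity in $y$, every $y$ in the support of $\pi$ satisfies
\begin{equation}\label{group}
\rho_\pi(f)=e^{\beta y}\rho_\pi(f(\cdot-y))\quad\text{for all }f .
\end{equation}
The set of $y$ satisfying \eqref{group} is a closed subgroup of $\R$. It is uncountable because $\pi$ is atomless, so it equals $\R$. Integrating over $\pi$ gives
\[
\rho([x,\infty]\times\cK)=e^{-\beta x}\rho([0,\infty]\times\cK),\qquad x\in\R .
\]
This function of $x$ is continuous, so it is the pointwise limit of $u_N$. From $u_N(0)=1$ we conclude that $u_N(x)\to e^{-\beta x}$. The convergence is locally uniform by monotonicity, and (i) follows.

\medskip\noindent 3. \textbf{Proof of (ii).}
If $0\le t_N=o(N\beta_N^2)$, then $\ell_N-t_N/\beta_N$ also satisfies \eqref{sharp}, and (i) applies to it. Arguing by contradiction along a subsequence, we find $\eps>0$ such that for large $N$
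\[
\cN_N(\ell_N-(t+1)/\beta_N)\le e^\lambda\cN_N(\ell_N-t/\beta_N),\qquad0\le t\le\eps N\beta_N^2 .
\]
Iteration gives (ii) for $t\le\eps N\beta_N^2$. For larger $t$, Chebyshev's inequality and \eqref{sharp} give $\cN_N(\ell_N-t/\beta_N)\le e^{t+o(N\beta_N^2)}n_N\le e^{\lambda t}n_N$.
\end{proof}

We return to the random Hamiltonian. The assumptions concern all configurations at once, and union bounds are enough to check them.

\begin{lem}\label{l:hyp}
The Hamiltonian \eqref{ham} satisfies (H1) and (H2) almost surely.
\end{lem}

\begin{proof}
The monomial indexed by $(i_1,\dots,i_p)$ contributes to $\Delta_i$ only if $i$ occurs among its indices, and to $D_{ij}$ only if both $i$ and $j$ do. Its coefficient is then multiplied by at most $2$, respectively $4$. At most $pN^{p-1}$ tuples contain $i$, and at most $p^2N^{p-2}$ contain both $i$ and $j$. Fix $\sigma$ and unit vectors $u,u'\in\R^N$. By the Cauchy--Schwarz inequality, $\sum_iu_i\Delta_i(\sigma)$ and $\sum_{i,j}u_iu'_jD_{ij}(\sigma)$ are linear forms in the couplings whose squared coefficients sum to at most
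\[
4\sum_pp^2\gamma_p^2\qquad\text{and}\qquad\frac{16}N\sum_pp^4\gamma_p^2 ,
\]
respectively. Take a union bound over $\sigma$, and over $u,u'$ in a $\frac14$-net of the sphere of size at most $9^N$. For $L$ large, the bounds in (H1) then fail with probability at most $e^{-N}$, and the Borel--Cantelli lemma applies.

For (H2), fix $p$ with $\gamma_p\ne0$, an integer $k\ge3$, a configuration $\sigma$, and a set $I\subset\{1,\dots,N\}$ of size $\lceil N/k\rceil\le N/2$. Condition on all couplings except the $g_{ij_2\dots j_p}$ with $i\in I$ and $j_2,\dots,j_p\notin I$. The variables $\Delta_i(\sigma)$, $i\in I$, are then independent, and each of them is a constant plus
\begin{equation}\label{cavity}
-2\gamma_pN^{-(p-1)/2}\sigma_i\sum_{j_2,\dots,j_p\notin I}g_{ij_2\dots j_p}\sigma_{j_2}\cdots\sigma_{j_p}.
\end{equation}
This is Gaussian with variance at least $2^{3-p}\gamma_p^2$. So $\Delta_i(\sigma)$ falls in a given interval $J$ of length $\eps$ with conditional probability at most $C\eps$. Summing over $\sigma$ and $I$,
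\[
\PP\bigl(\exists\sigma:\pi_\sigma(J)\ge1/k\bigr)\le4^N(C\eps)^{N/k}\le e^{-N}
\]
if $\eps=\eps_k$ is small enough. Cover $[-k,k]$ by finitely many open intervals of length $\eps_k$. By the Borel--Cantelli lemma, almost surely every limit point in (H2) gives mass at most $1/k$ to each of them. As $k$ is arbitrary, limit points have no atoms.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We begin by reducing statements about the cloud to statements about the density of states. Call a random field $Y_N$ on $S_N$, independent of $X$, \emph{gauge invariant} if its law is preserved by $\sigma\mapsto(\sigma_i\tau_i)_i$ for every $\tau\in S_N$. The fields $H_N$ and $H_N-E_N$ are gauge invariant, because the couplings are symmetric.

\begin{lem}\label{l:cloud}
Let $Y_N$ be gauge invariant, let $p_N\to0$, and put $u_N(t)=p_N\#\{\sigma:Y_N(\sigma)\ge t\}$. Let $\kappa(dt)=Ce^{-\lambda t}dt$ with $C,\lambda>0$. Suppose that there are random variables $W_N\ge0$ converging in law to $W$ such that
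\[
u_N(t)-W_N\,\kappa([t,\infty))\to0\quad\text{in probability, for every }t.
\]
Then $\mathrm P$-almost surely the law of $\sum_{\sigma\in X}\delta_{Y_N(\sigma)}$ converges to that of a Poisson process with random intensity $W\kappa$.
\end{lem}

\begin{proof}
Let $f\ge0$ be continuous on $(-\infty,\infty]$ and vanish on $(-\infty,t_0]$. For $K\in\mathbb N$ let $\mathcal G=\{u_N(t_0)\le K\}$ and
\[
\Phi(X)=\E\Bigl[\one_{\mathcal G}\exp\Bigl(-\sum_{\sigma\in X}f(Y_N(\sigma))\Bigr)\Bigr].
\]
Adding or removing one configuration $\sigma$ changes $\Phi$ by at most $\PP(\mathcal G,\,Y_N(\sigma)\ge t_0)$. By gauge invariance this probability does not depend on $\sigma$, so it is at most $K2^{-M}$. The martingale obtained by revealing $X$ site by site thus has increments bounded by $K2^{-M}$, and total conditional variance at most $2^Np_N(K2^{-M})^2=K^22^{-M}$. By Freedman's inequality \cite{Fr},
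\[
\mathrm P(|\Phi-\mathrm E\Phi|\ge\eps)\le2\exp\Bigl(-\frac{\eps^22^M}{2K^2+2K\eps}\Bigr).
\]
This is summable because $\log N=o(2^M)$. So $\Phi-\mathrm E\Phi\to0$ almost surely.

With $z_\sigma=1-e^{-f(Y_N(\sigma))}$ we have
\[
\mathrm E\Phi=\E\Bigl[\one_{\mathcal G}\prod_\sigma(1-p_Nz_\sigma)\Bigr]=\E\bigl[\one_{\mathcal G}\,e^{-p_N\sum_\sigma z_\sigma}\bigr]+O(Kp_N).
\]
Approximating $1-e^{-f}$ uniformly by step functions shows that $p_N\sum_\sigma z_\sigma$ converges in law to $W\kappa(1-e^{-f})$. Since $u_N(t_0)$ is tight, we may let $K\to\infty$. We get that almost surely the Laplace functional at $f$ converges to $\E\exp(-W\kappa(1-e^{-f}))$. A countable family of functions $f$ suffices to conclude \cite{Kal}.
\end{proof}

Next we collect the properties of the free energy that we need. The only deep input is the following consequence of the Parisi formula. For any coefficients with $\sum2^p\gamma_p^2<\infty$, the limit
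\[
\mathcal F(\gamma)=\lim_{N\to\infty}\frac1N\E\log\sum_\sigma e^{H_N(\sigma)}
\]
exists and has a partial derivative with respect to each $\gamma_p$. See \cite[Chapter 3]{Pan}; the result goes back to Talagrand \cite{Tal}.

\begin{lem}\label{l:free}
(i) $F$ is convex and $C^1$ on $(0,\infty)$, and $F'(\beta)\le\beta$. Moreover $\operatorname{Var}\log Z_N(\beta)\le N\beta^2$.

(ii) $\E\log Z_N(\beta)=N\log2+\frac12N\beta^2\bigl(1+O(\beta+N^{-1/2})\bigr)$, uniformly in $N$ and $\beta$.

(iii) $s$ is continuous and non-increasing, $\log2-s(\beta)\sim\beta^2/2$ as $\beta\to0$, and $s(\beta)\to0$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
The function $\mathcal F$ is convex, and it is Lipschitz in the $\ell^2$ norm because $\E\max H_N\le N\sqrt{2\log2}\,\|\gamma\|_2$. Its one-sided derivative at $\beta\gamma$ is therefore a sublinear, $\ell^2$-continuous function of the direction. It is odd on coordinate directions, hence on finitely supported directions, hence in the direction $\gamma$. So the convex function $F(\beta)=\mathcal F(\beta\gamma)$ is differentiable, and thus $C^1$. The variance bound is the Gaussian Poincar\'e inequality.

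Let $R$ denote the overlap of two replicas. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\frac d{d\beta}\E\log Z_N(\beta)=\E\langle H_N\rangle_\beta=N\beta\bigl(1-\E\langle\nu(R)\rangle_\beta\bigr),\qquad0\le\langle\nu(R)\rangle_\beta\le\langle|R|\rangle_\beta .
\end{equation}
By convexity, $N^{-1}\E\langle H_N\rangle_\beta\to F'(\beta)$. This completes (i).

Let $\mathcal D=\beta\langle H_N\rangle_\beta-\log(2^{-N}Z_N(\beta))$ be the relative entropy of $G_\beta$ with respect to the uniform measure. By \eqref{ibp} and Jensen's inequality, $\E\mathcal D\le N\beta^2$. The overlap $R_0$ of two independent uniform configurations satisfies
\begin{equation}\label{subg}
\E e^{\theta NR_0^2}\le(1-2\theta)^{-1/2},\qquad0\le\theta<\tfrac12 .
\end{equation}
The entropy inequality therefore gives $\frac N4\langle R^2\rangle_\beta\le2\mathcal D+\frac12\log2$. Hence $\E\langle R^2\rangle_\beta\le8\beta^2+2/N$. Together with \eqref{ibp} this proves (ii), as well as $F'(\beta)=\beta+O(\beta^2)$. All of (iii) follows, except the limit at infinity.

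For that limit, let $S=\log Z_N(\beta)-\beta\langle H_N\rangle_\beta$ be the Shannon entropy of $G_\beta$, so that $\E S/N\to s(\beta)\ge0$. Let $\eta$ be the binary entropy function. Given one replica and the value of $|R|$, the other replica has at most $2e^{N\eta((1-|R|)/2)}$ possible values. As the replicas are independent,
\[
S\le\log(2N+2)+N\bigl\langle\eta\bigl(\tfrac{1-|R|}2\bigr)\bigr\rangle_\beta .
\]
From \eqref{ibp} and $\E\max H_N\le2N$ we get $\E\langle1-|R|\rangle_\beta\le2/\beta$. By concavity of $\eta$, it follows that $s(\beta)\le\eta(1/\beta)$ for $\beta\ge2$.
\end{proof}

In particular \eqref{betaalpha} has a solution for each $\alpha\in(0,1)$. The next result does not presuppose its uniqueness.

\begin{thm}\label{t:dos}
Let $M\to\infty$ and $M/N\to\alpha\in[0,1)$. If $\alpha>0$, let $\beta_N$ be any sequence converging to a solution $\beta$ of \eqref{betaalpha}. If $\alpha=0$, let $\beta_N\sim\sqrt{2M\log2/N}$. Then the conclusions of Theorem \ref{t:main} (i) hold. Moreover, for every $\lambda>1$,
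\begin{equation}\label{potter}
\PP\Bigl(p_N\cN_N(E_N-t/\beta_N)\le2e^{\lambda(1+t)}\ \text{ for all }t\ge0\Bigr)\to1 .
\end{equation}
\end{thm}

\begin{proof}
In both cases $N\beta_N^2$ is of order $M$. Put $\Lambda_N(x)=M^{-1}\log(2^{-N}Z_N(x\beta_N))$. By Lemma \ref{l:free}, for every $x>0$,
\begin{equation}\label{Lam}
\Lambda_N(x)\to\Lambda(x)=\begin{cases}(F(x\beta)-\log2)/\alpha,&\alpha>0,\\ x^2\log2,&\alpha=0,\end{cases}
\end{equation}
in probability. Every subsequence has a further subsequence along which, almost surely, \eqref{Lam} holds for all rational $x$, and so for all $x$ by convexity. It is enough to prove the deterministic form of the conclusions along such a subsequence, for a realization that also satisfies (H1) and (H2).

The function $I(x)=x\Lambda'(x)-\Lambda(x)$ is continuous and non-decreasing, with $I(0+)=0$ and $I(1)=\log2$. Let $x_0\in(0,1]$ be the smallest solution of $I(x)=\log2$. Since $0=I(1)-I(x_0)=\int_{x_0}^1x\,d\Lambda'(x)$, we have $\Lambda'(x_0)=\Lambda'(1)$.

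Fix $0<x<x_0$ and $\eps>0$, and let $B=\{\sigma:|\beta_NH_N(\sigma)/M-\Lambda'(x)|\le\eps\}$. Chebyshev's exponential inequality and the differentiability of $\Lambda$ give $G_{x\beta_N}(B)\to1$. Consequently
\[
2^{-N}|B|\ge\exp\bigl(-M(I(x)+x\eps+o(1))\bigr).
\]
Since $I(x)<\log2$, for small $\eps$ and large $N$ this implies $|B|\ge\lceil2^{N-M}\rceil$. Hence $\beta_NE_N/M\ge\Lambda'(x)-\eps$. Letting $\eps\to0$ and $x\uparrow x_0$, we obtain $\liminf\beta_NE_N/M\ge\Lambda'(1)$. Therefore
\[
2^{N-M}\le\cN_N(E_N)\le Z_N(\beta_N)e^{-\beta_NE_N}\le2^Ne^{-M(I(1)+o(1))}=2^{N-M}e^{o(M)} .
\]
It follows that $\beta_NE_N/M\to\Lambda'(1)$, which is equivalent to $E_N\sim NF'(\beta_N)$. It also follows that \eqref{sharp} holds with $\ell_N=E_N$, so Theorem \ref{t:det} applies.

For every $t>0$, the definition of $E_N$ gives
\[
\cN_N(E_N+t/\beta_N)<\lceil2^{N-M}\rceil\le\cN_N(E_N).
\]
By Theorem \ref{t:det} (i) with $t\downarrow0$, this forces $p_N\cN_N(E_N)\to1$. The remaining claims are now the two parts of Theorem \ref{t:det}.
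\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:dos} with $M=\alpha N$. If $\beta$ solves \eqref{betaalpha}, then $p_N\cN_N(E_N+1)\to e^{-\beta}$ in probability. The left side does not involve $\beta$, so the solution is unique. By Lemma \ref{l:free} (iii), $\alpha\mapsto\beta(\alpha)$ is then continuous, and $\beta(\alpha)\sim\sqrt{2\alpha\log2}$ at $0$.

Theorem \ref{t:dos} therefore applies to $\beta_N=\beta(M/N)$ along every subsequence on which $M/N$ converges. This proves part (i), and \eqref{potter}, along the full sequence. Part (ii) follows from Lemma \ref{l:cloud} with $Y_N=\beta_N(H_N-E_N)$ and $W_N=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pd}]
We use the usual truncation argument, as in \cite{CF2}. Let $Y_N=\beta_N(H_N-E_N)$, fix $1<\lambda<1/m$, and let $\mathcal G$ be the event in \eqref{potter}. By gauge invariance, for $K\in\mathbb N$,
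\begin{align*}
\E\Bigl[\one_{\mathcal G}\sum_{\sigma\in X}e^{Y_N(\sigma)/m}\one_{Y_N(\sigma)<-K}\Bigr]
&=\frac{|X|}{2^M}\,\E\Bigl[\one_{\mathcal G}\,p_N\sum_{\sigma\in S_N}e^{Y_N(\sigma)/m}\one_{Y_N(\sigma)<-K}\Bigr]\\
&\le C\,\frac{|X|}{2^M}\sum_{k\ge K}e^{-(1/m-\lambda)k}.
\end{align*}
Almost surely $|X|/2^M\to1$, by Chernoff's bound. So the points below $-K$ contribute to $\sum_{\sigma\in X}e^{Y_N(\sigma)/m}$ an amount that vanishes in $\PP$-probability as $N\to\infty$ and then $K\to\infty$. By Theorem \ref{t:main} (ii), the ordered weights converge in law to $(e^{\xi_k/m}/\sum_je^{\xi_j/m})_{k\ge1}$, where $\xi_1>\xi_2>\dots$ is a Poisson process of intensity $e^{-t}dt$. This is the Poisson--Dirichlet distribution with parameter $m$ \cite{PY}.
\end{proof}

\section{Proof of Theorem \ref{t:thr}}\label{s:thr}

Since $F'(\beta)\le\beta$, we have $F(\beta)=\log2+\beta^2/2$ on $[0,\beta_c]$, and $F(\beta)<\log2+\beta^2/2$ beyond. We use two classical facts about the SK Hamiltonian $H_{N,2}$.

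\begin{itemize}
\item[(a)] If $2\beta^2<1$, then $\log(Z_N(\beta)/\E Z_N(\beta))$ converges in law to a Gaussian with mean $-v/2$ and variance $v=-\frac12\log(1-2\beta^2)$ \cite{ALR}. This value includes the contribution $\beta^2$ of the diagonal couplings $g_{ii}$.
\item[(b)] If $2\beta^2>1$, then $F(\beta)<\log2+\beta^2/2$ \cite{Com}.
\end{itemize}

For general $\nu$, apply Jensen's inequality to all couplings except those of a single degree. With degree one, and $\E\log\cosh(xg)<x^2/2$ for $x\ne0$, this shows that $\beta_c=0$ when $\gamma_1\ne0$. With degree two and (b), it shows that
\begin{equation}\label{AT}
2\gamma_2^2\beta_c^2\le1 .
\end{equation}
If $\gamma_1=0$, then $\nu(r)\le r^2$ on $[-1,1]$. Gaussian comparison then bounds $F$ below by the SK free energy, so $\beta_c^2\ge1/2$ by (a). These are the claims on $\alpha_c$ made in the introduction.

For the rest of the section, put
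\[
\beta=\sqrt{2\alpha\log2},\qquad A_N=\sqrt Na_N=\beta N+o(N),\qquad u_N(t)=p_N\cN_N\bigl(A_N+t\sqrt{N/M}\bigr).
\]
If $\alpha>\alpha_c$, Chebyshev's inequality gives, in probability,
\[
u_N(t)\le p_NZ_N(\beta)e^{-\beta^2N+o(N)}=\exp N\bigl(F(\beta)-\log2-\beta^2/2+o(1)\bigr)\to0 .
\]
Part (ii) then follows from Lemma \ref{l:cloud} with $W_N=0$.

From now on $\alpha<\alpha_c$. Thus $\beta<\beta_c$, $\gamma_1=0$ and $2\gamma_2^2\beta^2<1$. Let $\bar\Phi$ be the standard Gaussian tail function, $q_N=\bar\Phi(a_N)$, and
\[
W_N=\frac{\cN_N(A_N)}{2^Nq_N},\qquad V_N=2^{-N}\sum_\tau e^{\beta\gamma_2H_{N,2}(\tau)-N\beta^2\gamma_2^2/2}.
\]

\begin{thm}\label{t:WV}
If $\alpha<\alpha_c$, then $W_N-V_N\to0$ in probability.
\end{thm}

This implies part (i). Indeed, by (a) and $\nu''(0)=2\gamma_2^2$, $W_N$ converges in law to the variable $W$ of Theorem \ref{t:thr}. In particular $\cN_N(A_N)=2^Ne^{-N\beta^2/2+o(N)}$ in probability. So \eqref{sharp} holds in probability with $\beta_N=\beta$ and $\ell_N=A_N$. Theorem \ref{t:det}, applied along subsequences, gives
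\[
u_N(t)/u_N(0)\to e^{-t\sqrt{2\log2}}\quad\text{in probability}.
\]
Also $u_N(0)=2^Mq_NW_N$ and $2^Mq_N\to\mu([0,\infty))$. Lemma \ref{l:cloud} concludes.

The second moment of $W_N$ may be exponentially large, so we truncate it. For partition functions, related results are in \cite{Chen} for pure Ising models and in \cite{HMP} for spherical models; the latter also uses a truncated second moment. We need two lemmas. The first is a form of contiguity at exponential scale between the planted and the original model, a known device \cite{EMS,EA}. We write $R_\tau=R(\tau,\one)$, where $\one=(1,\dots,1)$.

\begin{lem}\label{l:contig}
Let $0<\beta'\le\beta_c$ and $\bar Z=Z_N(\beta')/\E Z_N(\beta')$. If $\mathcal E_N$ are events with $\PP(\mathcal E_N)\le Ce^{-cN}$ for some $c>0$, then $\E[\bar Z\one_{\mathcal E_N}]\to0$.
\end{lem}

\begin{proof}
By the Cameron--Martin formula and gauge invariance, the law of $\log\bar Z$ under $\bar Z\,d\PP$ is the law under $\PP$ of
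\[
\Psi=\log\Bigl(2^{-N}\sum_\tau e^{\beta'H_N(\tau)+N\beta'^2\nu(R_\tau)-N\beta'^2/2}\Bigr).
\]
Since $N^{-1}\log\bar Z\to0$ in probability, for every $\eps>0$ and large $N$
\[
\PP(\Psi\le\eps N)\ge e^{-\eps N}\PP(|\log\bar Z|\le\eps N)\ge\tfrac12e^{-\eps N}.
\]
By Gaussian concentration, $\PP(|\Psi-\E\Psi|\ge x)\le2e^{-x^2/(2N\beta'^2)}$. Comparing the two bounds and letting $\eps\to0$, we get $\limsup\E\Psi/N\le0$. Hence
\[
\E[\bar Z\one_{\mathcal E_N}]\le e^{cN/2}\PP(\mathcal E_N)+\PP(\Psi>cN/2)\to0 .\qedhere
\]
\end{proof}

The second lemma uses the room between $\beta$ and $\beta_c$ to discard large overlaps.

\begin{lem}\label{l:far}
For every $\delta>0$ there is $c>0$ such that, with probability tending to one,
\[
T_N:=2^{-N}\sum_{\tau:\,\nu(R_\tau)\ge\delta}e^{\beta H_N(\tau)+N\beta^2\nu(R_\tau)-N\beta^2/2}\le e^{-cN}.
\]
\end{lem}

\begin{proof}
Let $t=\sqrt{\beta_c^2-\beta^2}$ and let $H'_N$ be an independent copy of $H_N$. Then $\beta H_N+tH_N'$ has the law of $\beta_cH_N$. Let $\bar Z$ be its normalized partition function, and put
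\[
U=2^{-N}\sum_\tau e^{\beta H_N(\tau)-N\beta^2/2}\,\one_{H'_N(\tau)\ge t\delta N},\qquad c=t^2\delta^2/4 .
\]
We have $\E U\le e^{-2cN}$, so $\mathcal E_N=\{U>\frac12e^{-cN}\}$ has probability at most $2e^{-cN}$. By Lemma \ref{l:contig}, $\E[\bar Z\one_{\mathcal E_N}]\to0$.

By the Cameron--Martin formula and gauge invariance, this expectation is the probability of $\mathcal E_N$ after $N\beta\nu(R_\tau)$ is added to $H_N(\tau)$ and $Nt\nu(R_\tau)$ to $H'_N(\tau)$. After this shift, $U$ is at least the part of the sum $T_N$ coming from those $\tau$ with $H_N'(\tau)\ge0$. Given $H_N$, that part is at least $T_N/2$ with probability at least $1/2$, by the symmetry $H_N'\mapsto-H_N'$. Therefore $\PP(T_N>e^{-cN})\le2\E[\bar Z\one_{\mathcal E_N}]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:WV}]
Choose $\theta\in(\beta^2\gamma_2^2,\frac12)$, and $r_0>0$ such that $\beta^2\nu(r)\le\theta r^2$ for $|r|\le r_0$. Let $\delta=\min(\frac12,\theta r_0^2/\beta^2)$. Then
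\begin{equation}\label{delta}
\beta^2\nu(r)\le\theta r^2\quad\text{for all }r\in[-1,1]\text{ with }\nu(r)<\delta .
\end{equation}
Let $c$ be given by Lemma \ref{l:far}. Call $\sigma$ \emph{good} if $H_N(\sigma)\ge A_N$ and
\[
\#\{\tau:H_N(\tau)\ge A_N,\ \nu(R(\sigma,\tau))\ge\delta\}\le e^{-cN/2}2^Nq_N .
\]
Let $\widetilde W_N\le W_N$ be the number of good configurations divided by $2^Nq_N$. Write $\PP^*=\PP(\cdot\mid H_N(\one)\ge A_N)$. Let $\xi$ be a standard Gaussian and $\Gamma=\E e^{\beta^2\gamma_2^2\xi^2}<\infty$.

\medskip\noindent 1. \textbf{First moment estimate.}
By gauge invariance, $\E(W_N-\widetilde W_N)=\PP^*(\one\text{ is not good})$. Under $\PP^*$ we may write
\[
H_N(\tau)=\hat H_N(\tau)+\bigl(H_N(\one)-\hat H_N(\one)\bigr)\nu(R_\tau),
\]
where $\hat H_N$ is an unconditioned copy, independent of $H_N(\one)$. In probability, $H_N(\one)-\hat H_N(\one)=\beta N+o(N)$. The count in the definition of goodness is thus at most
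\[
\sum_{\tau:\,\nu(R_\tau)\ge\delta}e^{\beta(H_N(\tau)-A_N)}=2^Ne^{-N\beta^2/2+o(N)}\,\hat T_N,
\]
where $\hat T_N$ is $T_N$ computed from $\hat H_N$. Since $q_N=e^{-N\beta^2/2+o(N)}$, Lemma \ref{l:far} gives
\begin{equation}\label{first}
\E(W_N-\widetilde W_N)=\PP^*(\one\text{ is not good})\to0 .
\end{equation}

\medskip\noindent 2. \textbf{Second moment estimate.}
Let $\xi_1,\xi_2$ be standard Gaussians with correlation $r\in(-1,\frac12]$. Their joint density at $(a+x,a+y)$ is at most
\[
\frac1{2\pi\sqrt{1-r^2}}\exp\Bigl(-\frac{a^2+a(x+y)}{1+r}\Bigr).
\]
Integrating over $x,y\ge0$ and using $r/(1+r)\le r$, we get, uniformly in $r$,
\[
q_N^{-2}\,\PP(\xi_1\ge a_N,\xi_2\ge a_N)\le(1+o(1))\,k(r)\,e^{a_N^2r},\qquad k(r)=\frac{(1+r)^{3/2}}{(1-r)^{1/2}} .
\]
For $r=-1$ the left side vanishes. With $R_0$ as in \eqref{subg}, it follows that
\[
\E\widetilde W_N^2\le e^{-cN/2}+(1+o(1))\,\E\bigl[\one_{\nu(R_0)<\delta}\,k(\nu(R_0))\,e^{a_N^2\nu(R_0)}\bigr].
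\]
Now $\sqrt NR_0$ converges in law to $\xi$, and $a_N^2/N\to\beta^2$. The integrand is uniformly integrable by \eqref{delta} and \eqref{subg}. Hence $\limsup\E\widetilde W_N^2\le\Gamma$. In the same way $\E V_N^2=\E e^{\beta^2\gamma_2^2NR_0^2}\to\Gamma$.

\medskip\noindent 3. \textbf{Mixed moment estimate.}
By gauge invariance, $\E\widetilde W_NV_N=\E^*[V_N;\,\one\text{ is good}]$. Let $V_N^K$ be the part of the sum $V_N$ with $NR_\tau^2\le K$. The Cameron--Martin formula gives
\[
\E^*V_N^K=\E\Bigl[\one_{NR_0^2\le K}\frac{\bar\Phi(a_N-\beta\gamma_2^2\sqrt NR_0^2)}{\bar\Phi(a_N)}\Bigr]\to\E\bigl[e^{\beta^2\gamma_2^2\xi^2};\,\xi^2\le K\bigr]
\]
and
\[
\E^*(V_N^K)^2\le\frac{\bar\Phi(a_N-2\beta\gamma_2^2K/\sqrt N)}{\bar\Phi(a_N)}\,\E V_N^2=O(1).
\]
By \eqref{first} and the Cauchy--Schwarz inequality, $\E^*[V_N^K;\,\one\text{ is not good}]\to0$. Letting $K\to\infty$, we obtain $\liminf\E\widetilde W_NV_N\ge\Gamma$.

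Steps 2 and 3 give $\E(\widetilde W_N-V_N)^2\to0$, and \eqref{first} finishes the proof.
\end{proof}

\section{Universality for non-Gaussian Hamiltonians}\label{s:ng}

Suppose now that the couplings in \eqref{ham} are i.i.d., symmetric, of variance one, and sub-Gaussian, that is, $\E e^{xg}\le e^{Cx^2}$ for all $x$. No density is required, so $\pm1$ couplings are allowed. The functions $F$ and $\beta(\cdot)$ remain those of the Gaussian model, while $E_N$ is computed from the actual Hamiltonian.

\begin{thm}[Universality in the non-Gaussian case]\label{t:ng}
If $\gamma_1=0$, then Theorem \ref{t:main} and Corollary \ref{c:pd} hold for these couplings.
\end{thm}

\begin{proof}
The law of the couplings entered the proofs only through gauge invariance, Lemma \ref{l:hyp} and \eqref{Lam}. Gauge invariance holds by symmetry.

The proof of (H1) used only sub-Gaussian tails of linear forms in the couplings. In the proof of (H2) we now have $p\ge2$, so \eqref{cavity} is a sum of at least $N/2$ i.i.d. terms. By the Berry--Esseen theorem, the bound $C\eps$ becomes $C\eps+O(N^{-1/2})$. The rest of the argument is unchanged.

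For \eqref{Lam} we use Lindeberg's replacement method, as in \cite{CH}. The third derivative of $\log Z_N(\beta)$ with respect to a coupling of degree $p$ is bounded by $C(\beta|\gamma_p|N^{-(p-1)/2})^3$. Replacing the couplings by Gaussians one at a time therefore changes $\E\log Z_N(x\beta_N)$ by at most
\[
Cx^3\beta_N^3\sum_{p\ge2}|\gamma_p|^3N^{(3-p)/2}\le Cx^3\beta_N^3\sqrt N=o(M).
\]
The Efron--Stein inequality gives $\operatorname{Var}\log Z_N(x\beta_N)\le x^2N\beta_N^2=o(M^2)$. So \eqref{Lam} holds with the same limit.
\end{proof}

\begin{rem}
The hypothesis $\gamma_1=0$ cannot simply be dropped. For $\nu(r)=r$ and $\pm1$ couplings all levels lie in $N+2\mathbb Z$, and Theorem \ref{t:main} fails when $M$ is proportional to $N$. Linear Hamiltonians whose couplings have an absolutely continuous part are treated in \cite{CF1}, under regularity assumptions.
\end{rem}

\end{document}
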